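\documentclass[a4paper]{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ubd}{\overline{\dim}_{B}}
\renewcommand{\epsilon}{\varepsilon}
\allowdisplaybreaks

\title[Random graph directed attractors with arbitrary overlaps]{A dimension formula for random self-similar graph directed attractors with arbitrary overlaps}
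\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Troscheit proved that the Hausdorff and box counting dimensions of a $1$-variable random self-similar graph directed attractor agree almost surely if the graphs are stochastically strongly connected, and computed their value from the contraction ratios under strong separation. We show that on the line neither connectivity nor separation is needed: the dimensions almost surely equal the minimum of $1$ and the growth exponent of the number of distinct maps. The corresponding formula holds in $\R^d$ for connected systems with irreducible rotation group, if $d=2$ or the group is finite. Exact overlaps are allowed, and the formula appears to be new even for deterministic self-similar sets. In every dimension we also extend the equality of dimensions from independent to ergodic sequences of graphs.
\end{abstract}

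\maketitle

\section{Introduction}\label{introSect}

Finitely many contracting similarities $S_i$ of $\R^d$, with ratios $c_i$, determine a unique non-empty compact set $F=\bigcup_i S_i(F)$. Under the open set condition its dimension is the similarity dimension, the solution of $\sum_i c_i^s=1$ (see Hutchinson~\cite{Hutchinson}). When the pieces overlap one asks whether the usual notions of dimension still agree, and what their value is. Falconer~\cite{Falconer89} showed that the Hausdorff, packing and box counting dimensions of $F$ always agree. The similarity dimension may now be too large, because different words can define the same map. This is called an \emph{exact overlap}. Counting maps instead of words leads to the \emph{growth dimension}
\begin{equation}\label{growthDim}
\lim_{r\to0}\frac{\log\#\{S_{i_1}\circ\dots\circ S_{i_n} \mid n\geq0,\ c_{i_1}\cdots c_{i_n}\geq r\}}{-\log r}.
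\end{equation}
Zerner~\cite{Zerner} identified it with the dimension of $F$ when the weak separation property holds and $F$ lies in no hyperplane.

Hochman~\cite{Hochman14} proved that on the line the dimension is the minimum of $1$ and the similarity dimension if the maps are exponentially separated. See~\cite{HochmanRd} for $\R^d$, and Saglietti, Shmerkin and Solomyak~\cite{SSS} for a version for random homogeneous measures. Recently OpenAI~\cite{OpenAI} and, independently, Kittle and Kogler~\cite{KK} proved that every self-similar measure on the line has dimension $\min\{1,h/\chi\}$, where $h$ is the random walk entropy and $\chi$ the Lyapunov exponent. This settles the exact overlaps conjecture, and gives the dimension of $F$ when there are no exact overlaps. Kittle and Kogler also report an extension to $\R^d$ for virtually solvable rotation groups, and Rapaport~\cite{Rapaport} has treated diagonal self-affine sets. All of these recent results are deterministic. They also do not identify $\dim_H F$ with the truncated growth dimension, since a measure that is evenly spread over the distinct maps of one generation may lose entropy when it is iterated.

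Troscheit~\cite{Troscheit} introduced \emph{$1$-variable random graph directed systems} (RGDS), in which one of finitely many graphs is drawn independently at each level of the construction. They include graph directed sets, the random homogeneous sets of Hambly~\cite{Hambly}, and the $V$-variable sets of Barnsley, Hutchinson and Stenflo~\cite{BHS}. The main theorem of~\cite{Troscheit} says that the Hausdorff, packing and box counting dimensions agree almost surely if the graphs are stochastically strongly connected. The common value is described there through maximal disjoint families of cylinders, and is computed from the ratios under the uniform strong separation condition.

In this paper we prove that for \emph{every} self-similar $1$-variable RGDS on the line, almost surely,
\[
\dim_H K_v(\omega)=\dim_P K_v(\omega)=\dim_B K_v(\omega)=\min\{1,s_v(\omega)\},
\]
where $s_v(\omega)$ is the random analogue of~(\ref{growthDim}). Thus connectivity can be dropped, which is not possible in the plane, and the dimension depends on the maps only through their ratios and their exact overlaps. For connected systems with irreducible rotation group we obtain the corresponding formula in the plane, and in $\R^d$ if the group is finite. If there are no exact overlaps the group may be any irreducible virtually abelian group.

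The proof has three parts. We first show that almost all of the growth is carried by paths that use the edges with nearly constant frequencies. We then show that such paths can be concatenated with little loss of entropy. This step is arithmetic: it rests on the product formula for finitely generated fields, in the form underlying Moriwaki's heights~\cite{Moriwaki}, and is in the spirit of Garsia's separation lemma~\cite{Garsia}. The concatenations form a random homogeneous subsystem, as in Galicer et al.~\cite{GSSY}. Finally we bound the dimension of this subsystem. The entropy inequality used here (Lemma~\ref{pairLemma}) and the summation over disjoint bands of scales are due to~\cite{OpenAI} and~\cite{KK}. What we add to them is a stopping time argument that makes the summation work for a random sequence of systems. We include proofs of everything we need from these papers and from~\cite{Troscheit}.

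Section~\ref{resultsSection} introduces the notation and states our results for RGDS. The homogeneous systems are described in Section~\ref{markovSection}, and Section~\ref{proofSection} contains the proofs.

\section{Notation and preliminaries}\label{resultsSection}

Logarithms are taken to base $2$, and $N_r(F)$ is the least number of sets of diameter at most $r$ that cover $F$.

Let $\mathbf\Gamma=\{\Gamma_i\}_{i\in\Lambda}$ be a finite collection of finite directed multigraphs $\Gamma_i=(V,E(i))$ on a common vertex set, and let $E$ be the disjoint union of the $E(i)$. An edge $e$ runs from $\iota(e)$ to $\tau(e)$. As in~\cite{Troscheit}, we assume that every vertex has an outgoing edge in every $\Gamma_i$. Each edge carries a similarity
\[
S_e(x)=A_ex+t_e,\qquad A_e=c_eO_e,\quad 0<c_e<1,\quad O_e\in O(d).
\]
We put $c_{\min}=\min_e c_e$ and $\lambda=-\log c_{\min}$, and fix a closed ball $\Delta$ that every $S_e$ maps into itself.

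A \emph{path} is a string $\be=e_1\dots e_n$ in $E$ with $\tau(e_k)=\iota(e_{k+1})$. It lies \emph{over} the word $i_1\dots i_n$ for which $e_k\in E(i_k)$. We write $\be|_j=e_1\dots e_j$ and $S_\be=S_{e_1}\circ\dots\circ S_{e_n}$, and define $A_\be$, $c_\be$, $O_\be$ and $t_\be$ accordingly. Let $\sigma$ be the shift on $\Omega=\Lambda^\N$. An \emph{$\omega$-path} is a path over an initial segment of $\omega\in\Omega$. The attractors are
\[
K_v(\omega)=\bigcap_{n\geq1}\ \bigcup\,\{S_\be(\Delta)\mid \be\text{ is an $\omega$-path of length $n$ from }v\},
\]
and they satisfy
\begin{equation}\label{invariance}
K_v(\omega)=\bigcup_{e\in E(\omega_1),\ \iota(e)=v}S_e\big(K_{\tau(e)}(\sigma\omega)\big).
\end{equation}
Except in Theorem~\ref{equalityTheo}, $\omega$ is drawn from a Bernoulli measure $\mu$ with positive weights. The quantity we count is
\[
M_v(\omega,r)=\#\{S_\be\mid \be\text{ is an $\omega$-path from $v$ and }c_\be\geq r\}.
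\]

\subsection{Components and rotation groups}
A \emph{component} is a maximal set of vertices any two of which are joined by paths in both directions. Thus $\mathbf\Gamma$ is \emph{stochastically strongly connected} when $V$ is a component. Let $\cC_v(\omega)$ be the non-empty set of components that contain the terminal vertices of arbitrarily long $\omega$-paths from $v$.

The \emph{rotation group} $\cO_v$ is generated by the matrices $O_\be$ of the closed paths at $v$. Up to conjugacy it depends only on the component of $v$. It is \emph{irreducible} if it preserves no subspace other than $\{0\}$ and $\R^d$.

\begin{defn}
A family $(G_v)_{v\in V}$ of measurable subsets of $\Omega$ is \emph{hereditary} if $\omega\in G_{\iota(e)}$ whenever $e\in E(\omega_1)$ and $\sigma\omega\in G_{\tau(e)}$. We call $\mathbf\Gamma$ \emph{$\mu$-connected} if in every hereditary family either all sets are null or all have full measure.
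\end{defn}

\subsection{Reduced paths and pressure}
Two paths are \emph{equivalent} if they lie over the same word and have the same initial vertex, terminal vertex and map. The system has \emph{no exact overlaps} if distinct paths are never equivalent. Order $E$, and call a path \emph{reduced} if it is lexicographically least in its class. Subpaths of reduced paths are reduced. Let $\kappa(\be)\in\Z^E$ record how often $\be$ uses each edge.

\begin{defn}
For a component $C$ and $\theta\in\R^E$ let $Z^C_0=1$ and
\[
Z^C_n(\theta,\omega)=\sum_{\be}2^{\theta\cdot\kappa(\be)},\qquad
P_C(\theta)=\inf_{n\geq1}\frac1n\,\E\log Z^C_n(\theta,\omega),
\]
where the sum is over the reduced $\omega$-paths of length $n$ within $C$. Put $\theta_t=(t\log c_e)_{e\in E}$ and
\[
s_C=\inf\{t\geq0\mid P_C(\theta_t)<0\}.
\]
\end{defn}

We have $Z^C_{n+m}(\theta,\omega)\leq Z^C_n(\theta,\omega)Z^C_m(\theta,\sigma^n\omega)$, so the first infimum is a limit. If some word has no path within $C$ over it, then $P_C\equiv-\infty$ and $s_C=0$. Otherwise $P_C$ is finite and convex, and $t\mapsto P_C(\theta_t)$ is strictly decreasing with its zero at $s_C$.

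\begin{defn}
Let $p$ be a probability vector on $E$ and write $\chi(p)=-\sum_e p_e\log c_e$. A path $\be$ of length $n$ is \emph{$\epsilon$-straight} (for $p$) if $\|\kappa(\be|_j)-jp\|_1\leq\epsilon n$ for all $j\leq n$.
\end{defn}

\subsection{Results for $1$-variable RGDS}
We start with a zero--one law. It shows in particular that a stochastically strongly connected collection is $\mu$-connected.

\begin{lma}\label{zeroOne}
Let $(G_v)$ be hereditary, and suppose that $\mu(G_u)>0$ for some vertex $u$ of a component $C$. Then, for each $v$, almost every $\omega$ with $C\in\cC_v(\omega)$ belongs to $G_v$.
\end{lma}

The next two lemmas describe the growth of the number of maps.

\begin{lma}\label{straightLemma}
Let $C$ be a component and $0\leq t<s_C$. There are a probability vector $p$, a number $h>t\chi(p)$ and a vertex $u\in C$ for which the following event has positive probability: for every $\epsilon>0$ and all large $n$, there are at least $2^{(h-\epsilon)n}$ $\epsilon$-straight $\omega$-paths of length $n$ from $u$, within $C$, with distinct maps.
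\end{lma}

\begin{lma}\label{growthLemma}
Almost surely, for every $v\in V$, the following limit exists and has the stated value:
\[
s_v(\omega):=\lim_{r\to0}\frac{\log M_v(\omega,r)}{-\log r}=\max_{C\in\cC_v(\omega)}s_C.
\]
\end{lma}

The arithmetic input says that a change made early in a straight path cannot be undone by changes made later. For $\kappa\in\Z^E$ we write $z^\kappa=\prod_e z_e^{\kappa_e}$.

\begin{lma}\label{arithLemma}
Let $z_e\in\C$ satisfy $0<|z_e|<1$ for $e\in E$, let $\Xi\subset\C$ be finite, let $p$ be a probability vector on $E$ and let $0<\gamma<1$. There is $\epsilon>0$ such that the following holds for all large $n$. Call $\xi z^\kappa$ a term of level $j\in\{0,1,2,\dots\}$ if $\xi\in\Xi$ and $\|\kappa-jp\|_1\leq\epsilon\max\{n,j\}$. Suppose that $y$ is a finite sum of terms of levels at most $(1-\gamma)n$, and also a finite sum of terms of levels at least $n$, each level being used at most twice. Then $y=0$.
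\end{lma}

Our first theorem holds for every $d$ and contains the equality of dimensions proved in~\cite{Troscheit}.

\begin{theo}\label{equalityTheo}
Let $\mu$ be any ergodic $\sigma$-invariant probability measure on $\Omega$. Almost surely $\dim_HK_v(\omega)=\dim_PK_v(\omega)$ for every $v$. If $\mathbf\Gamma$ is $\mu$-connected, then these dimensions almost surely equal $\dim_BK_v(\omega)$ and depend on neither $v$ nor $\omega$.
\end{theo}

We can now state the dimension formula.

\begin{theo}[Main Theorem]\label{mainTheo}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $d=1$.
\item[(b)] $\mathbf\Gamma$ is stochastically strongly connected and $\cO_v$ is irreducible. In addition $d=2$, or $\cO_v$ is finite, or $\cO_v$ is virtually abelian and there are no exact overlaps.
\end{enumerate}
Then almost surely, for every $v\in V$,
\[
\dim_HK_v(\omega)=\dim_PK_v(\omega)=\dim_BK_v(\omega)=\min\{d,s_v(\omega)\}.
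\]
\end{theo}

In particular, the strong separation condition in the formula of~\cite{Troscheit} can be replaced by the absence of exact overlaps. Let $\mathbf p^s(i)$ be the matrix whose $(v,w)$ entry is the sum of $c_e^s$ over the edges of $\Gamma_i$ from $v$ to $w$, and let $\|\cdot\|_1$ be the sum of the entries.

\begin{cor}\label{noOverlapCor}
Let $\mathbf\Gamma$ be stochastically strongly connected with no exact overlaps, and let $\cO_v$ be irreducible and virtually abelian, as it always is when $d=1$. Then almost surely $\dim_HK_v(\omega)=\dim_BK_v(\omega)=\min\{d,s\}$, where
\[
\lim_{n\to\infty}\frac1n\,\E\log\|\mathbf p^s(\omega_1)\cdots\mathbf p^s(\omega_n)\|_1=0.
\]
\end{cor}

A single graph gives the following deterministic statements.

\begin{cor}\label{deterministicCor}
Every graph directed self-similar subset of $\R$ has equal Hausdorff and box counting dimension. The dimension of a self-similar set $F\subset\R$ is the minimum of $1$ and the growth dimension~\textup{(\ref{growthDim})}. Moreover, for every non-empty compact $B\subset\R$, the inhomogeneous attractor $F_B=B\cup\bigcup_iS_i(F_B)$ satisfies
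\[
\ubd F_B=\max\{\dim_BF,\ \ubd B\}.
\]
\end{cor}

\begin{exam}
None of the three conditions in (b) can simply be deleted. Take a single graph in the plane with two vertices. At vertex $1$ put the loops $x\mapsto x/\sqrt2$ and $x\mapsto x/\sqrt2+(1-1/\sqrt2,0)$. At vertex $2$ put the loops $x\mapsto x/2$ and $x\mapsto x/2+(0,1)$. Join $1$ to $2$ by $x\mapsto x/2$. Then $K_1$ is a countable union of segments, but $\dim_BK_1=3/2$ by Baker, Fraser and M\'ath\'e~\cite[Theorem 2.1]{BFM}. So without connectivity the Hausdorff and box counting dimensions can differ as soon as $d=2$.

The two loops at vertex $1$ alone form a connected system with trivial rotation group. Its growth dimension is $2$ and its attractor is a segment. Finally, if $O_1,O_2\in SO(3)$ generate a free group, then the maps $x\mapsto O_ix/2$ have irreducible rotation group, growth dimension $1$ and attractor $\{0\}$.
\end{exam}

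We do not know whether the formula holds for infinite irreducible virtually abelian groups when $d\geq3$ and exact overlaps are present. Nor do we know whether it holds on the line for every ergodic $\mu$.

\section{Homogeneous Markov systems}\label{markovSection}

\subsection{Notation and model}
A \emph{homogeneous Markov system} consists of an irreducible Markov chain with finitely many states and finitely many transitions, each of positive probability. Several transitions may join the same two states. Each transition $b$ carries a contracting linear similarity $A_b$ of $\R^d$ and a finite non-empty digit set $D_b\subset\R^d$. A \emph{route} is a finite string of consecutive transitions, and its linear part is the product of the corresponding $A_b$. We call the system \emph{spanning} if, for some state $q_0$, the linear parts of the closed routes at $q_0$ have no common invariant subspace other than $\{0\}$ and $\R^d$.

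Let $\bb=(b_1,b_2,\dots)$ be the transitions of the stationary chain. Put $A^{(N)}=A_{b_1}\cdots A_{b_N}$ and $a_N=-\log\|A^{(N)}\|$. Given $\bb$, choose digits $d_j\in D_{b_j}$ independently and uniformly, and set
\[
X_N=\sum_{j=1}^N A^{(j-1)}d_j\qquad(1\leq N\leq\infty).
\]
The attractor $F(\bb)$ is the set of possible values of $X_\infty$. We write $H$ for Shannon entropy. A subscript $\bb$ indicates that a quantity is computed from the conditional law given the realisation $\bb$.

\subsection{Results for homogeneous Markov systems}
Let $X$ be a finitely supported random vector in $\R^d$ and let $\ell\in\Z$. Write $\mathcal D_\ell X$ for the dyadic cube of side $2^{-\ell}$ containing $X$, and put
\[
m(X,\ell)=\max\Prob\big(2^{-\ell-1}<\|Y-Y'\|_\infty\leq2^{-\ell}\big),
\]
where the maximum is over exchangeable pairs $(Y,Y')$ with $Y$ distributed as $X$. For $d=1$ the next lemma is essentially \cite[Lemma 3.2]{OpenAI}; see also \cite[Theorem 1.3]{KK} and \cite[Theorem 3.4]{Rapaport}. Our proof follows the same lines.

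\begin{lma}\label{pairLemma}
For each $k\geq1$ there is a constant $C_{k,d}$ such that, if $\Sigma$ is the sum of $k$ independent copies of $X$ and $a\in\Z$, then
\[
k\big(H(X)-H(\mathcal D_aX)\big)\leq H(\Sigma)+C_{k,d}\sum_{\ell\geq a}m(X,\ell).
\]
\end{lma}

\begin{theo}\label{markovTheo}
Suppose that a homogeneous Markov system is spanning and that $\liminf_{N}H_\bb(X_N)/a_N>t$ almost surely. Then $\dim_HF(\bb)\geq\min\{d,t\}$ almost surely.
\end{theo}

\section{Proofs}\label{proofSection}

\subsection{Proof of Lemma \ref{zeroOne}}
Every $w\in C$ is joined to $u$ by a path, so heredity and independence give $c>0$ with $\mu(G_w)\geq c$ for all $w\in C$. If an $\omega$-path of length $n$ from $v$ ends in $C$, it follows that $\mu(G_v\mid\omega_1,\dots,\omega_n)\geq c$. By L\'evy's zero--one law these conditional probabilities converge almost surely to the indicator function of $G_v$, which proves the lemma. Note that we did not use the assumption that every vertex has outgoing edges.\qed

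\subsection{Proof of Lemma \ref{straightLemma}}
We omit $C$ from the notation. We first record an estimate that holds for every component, even if $P\equiv-\infty$. For $\theta\in\R^E$ and real $a>P(\theta)$, almost surely
\begin{equation}\label{uniformBound}
\log Z_{k-j}(\theta,\sigma^j\omega)\leq a(k-j)+o(n)\quad\text{uniformly for }0\leq j\leq k\leq n.
\end{equation}
Indeed, choose $L$ and $R$ so that the bounded function $Y=\max\{\log Z_L(\theta,\cdot),-R\}$ has mean less than $aL$. Cut $[j,k]$ at the multiples of $L$ and use submultiplicativity. The two end pieces contribute $O(1)$, and the strong law of large numbers for the variables $Y(\sigma^{iL}\omega)$ bounds the rest.

Now let $0\leq t<s_C$, so that $P$ is finite and $P(\theta_t)>0$. A finite convex function is continuous and almost everywhere differentiable. We may therefore fix a point $\theta$ of differentiability with $P(\theta)>\|\theta-\theta_t\|_\infty$. The function $P$ is non-decreasing in each coordinate, and adding a constant to all coordinates adds that constant to $P$. Hence $p=\nabla P(\theta)$ is a probability vector. With $h=P(\theta)-\theta\cdot p$ we get
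\[
h-t\chi(p)=P(\theta)-(\theta-\theta_t)\cdot p>0.
\]

Let $\epsilon>0$. Choose $a>0$ so that $P(\theta+a\eta)<P(\theta)+a\eta\cdot p+a\epsilon/2$ for all $\eta\in\{-1,1\}^E$. If a path $\be$ of length $n$ is not $\epsilon$-straight, then $\eta\cdot(\kappa(\be|_j)-jp)>\epsilon n$ for some $\eta$ and $j$. By~(\ref{uniformBound}), the contribution of such paths to $Z_n(\theta,\omega)$ is almost surely at most
\begin{equation}\label{crooked}
\sum_{\eta}\sum_{j\leq n}2^{-a\epsilon n-aj\eta\cdot p}\,Z_j(\theta+a\eta,\omega)\,Z_{n-j}(\theta,\sigma^j\omega)\leq2^{nP(\theta)-a\epsilon n/2+o(n)}.
\end{equation}

To find one initial vertex that works for all $n$ we use the following result.

\begin{prop}[Karlsson and Margulis {\cite[Proposition 4.2]{KM}}]
Let $(f_n)$ be an integrable subadditive cocycle over an ergodic transformation $\sigma$, with $f_0=0$ and $\alpha=\lim_n\E f_n/n>-\infty$. For almost every $\omega$ and every $\delta>0$ there are $j_0$ and infinitely many $n$ such that
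\[
f_n(\omega)-f_{n-j}(\sigma^j\omega)\geq(\alpha-\delta)j\quad\text{for all }j_0\leq j\leq n.
\]
\end{prop}

Apply this to $f_n=\log Z_n(\theta,\cdot)$, and let $Z_{n,u}$ be the part of $Z_n(\theta,\omega)$ coming from paths that start at $u$. Some $u$ satisfies $Z_{n,u}\geq Z_n/|V|$ for infinitely many of the above $n$. Since $Z_{n,u}\leq Z_{j,u}\,Z_{n-j}(\theta,\sigma^j\omega)$, we get $Z_{j,u}\geq2^{(P(\theta)-\delta)j}/|V|$ for all $j\geq j_0$. As $V$ is finite, almost surely one vertex $u$ works for arbitrarily small $\delta$, and then $Z_{n,u}\geq2^{nP(\theta)-o(n)}$.

By~(\ref{crooked}) the same lower bound holds for the contribution of the $\epsilon$-straight paths from $u$. Each of them has weight at most $2^{n\theta\cdot p+\epsilon n\|\theta\|_\infty}$, so there are at least $2^{(h-\epsilon\|\theta\|_\infty)n-o(n)}$ of them. A proportion at least $1/|V|$ have the same terminal vertex, and these have distinct maps because they are reduced. As $\epsilon$ is arbitrary, almost every $\omega$ lies in the event of the lemma for some $u$. One of these finitely many events therefore has positive probability.\qed

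\subsection{Proof of Lemma \ref{growthLemma}}
Let $0\leq t<s_C$. An $\epsilon$-straight path of length $n$ satisfies $-\log c_\be\leq n(\chi(p)+\epsilon\lambda)$. On the event of Lemma~\ref{straightLemma} we thus have
\[
\liminf_{r\to0}\frac{\log M_u(\omega,r)}{-\log r}\geq\frac{h}{\chi(p)}>t.
\]
The events on which this lower limit exceeds $t$ form a hereditary family, so Lemma~\ref{zeroOne} gives the lower bound.

For the upper bound take a rational $t>\max\{s_C\mid C\in\cC_v(\omega)\}$, and a rational $a<0$ with $P_C(\theta_t)<a$ for these $C$. There is $n_0(\omega)$ such that after time $n_0$ the $\omega$-paths from $v$ visit only components in $\cC_v(\omega)$. From then on each path consists of at most $|V|$ segments within such components, joined by single edges. Replacing each segment by the equivalent reduced path does not change the map. By~(\ref{uniformBound}), the sum of $c_\be^t$ over the distinct maps of the $\omega$-paths of length $n$ from $v$ is at most $O(n^{|V|})2^{an+o(n)}$. This is summable in $n$, so $r^tM_v(\omega,r)$ is bounded.\qed

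\subsection{Proof of Lemma \ref{arithLemma}}
Let $\mathbb F\subset\C$ be the field generated by $\sqrt{-1}$, the $z_e$ and $\Xi$. We construct a measure space $(\mathcal M,\nu)$ of absolute values $|\cdot|_w$ on $\mathbb F$ with three properties.
\begin{enumerate}
\item[(i)] For $y\neq0$ the function $\log|y|_w$ is integrable and has integral $0$.
\item[(ii)] The set $\mathcal M_\infty$ of archimedean absolute values has finite measure.
\item[(iii)] On a set of positive measure, $|z_e|_w<1$ for every $e$.
\end{enumerate}

Let $x=(x_1,\dots,x_m)$ be a transcendence basis of $\mathbb F$, possibly empty. A primitive element of $\mathbb F$ over $\Q(\sqrt{-1},x)$ is a simple root of its minimal polynomial, and so extends to a holomorphic function near the point $x\in\C^m$. Hence every $\zeta$ near $x$ with algebraically independent coordinates gives an embedding $\mathbb F\to\C$ that fixes $\sqrt{-1}$, sends $x$ to $\zeta$, and sends every $z_e$ into the open unit disc. Replace $x$ by $N(x-q)$, where $q\in\Q(\sqrt{-1})^m$ is close to $x$ and $N$ is a large integer. Then such an embedding exists for almost every $\zeta$ in the unit torus $\mathbb T^m$.

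Let $\mathcal M_\infty$ be the set of embeddings $\mathbb F\to\C$ that send $x$ into $\mathbb T^m$, each with the usual modulus. We give it Haar measure on $\mathbb T^m$ times counting measure on the $[\mathbb F:\Q(x)]$ embeddings over almost every point. This gives (ii) and (iii).

For each irreducible element $f$ of $\Z[x]$, taken up to sign and including the rational primes, let $\mathfrak m(f)=\int_{\mathbb T^m}\log|f|$. This logarithmic Mahler measure is non-negative, by Jensen's formula and induction on $m$. If $\mathfrak m(f)>0$, then $|y|_f=2^{-\mathfrak m(f)\operatorname{ord}_fy}$ is a non-archimedean absolute value on $\Q(x)$. We add its extensions to $\mathbb F$ to the space $\mathcal M$, weighted by their local degrees.

Let $y\neq0$. Then $|y|_w=1$ for all but finitely many non-archimedean $w$. On $\mathcal M_\infty$ the function $\log|y|_w$ is integrable, because $y$ and $1/y$ are roots of monic polynomials over $\Q(x)$, whose non-zero coefficients have integrable logarithms on $\mathbb T^m$. If $y_0\in\Q(x)$ is the norm of $y$, unique factorisation in $\Z[x]$ gives
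\[
\int\log|y|_w\,d\nu(w)=\int_{\mathbb T^m}\log|y_0|-\sum_f\mathfrak m(f)\operatorname{ord}_fy_0=0.
\]
This proves (i).

Let $\mathbf 1_\infty$ be the indicator function of $\mathcal M_\infty$, and define the integrable functions
\[
\phi(w)=\sum_ep_e\log|z_e|_w,\qquad g(w)=\max_e\big|\log|z_e|_w\big|,\qquad \psi(w)=\max_{\xi\in\Xi}\log^+|\xi|_w.
\]
By (i) and (iii), $\int\phi^+d\nu=\int\phi^-d\nu>0$. Choose $\epsilon>0$ with
\begin{equation}\label{epsChoice}
\epsilon\int(2g+\mathbf 1_\infty)\,d\nu<\gamma\int\phi^+\,d\nu.
\end{equation}
A term of level $j$ satisfies $\log|\xi z^\kappa|_w\leq j\phi+\epsilon\max\{n,j\}g+\psi$. The first representation of $y$ therefore gives, for every $w$,
\begin{equation}\label{earlyBound}
\log|y|_w\leq n\big((1-\gamma)\phi^++\epsilon g\big)+\psi+\log(2n+2)\mathbf 1_\infty.
\end{equation}
Where $\phi+\epsilon g+\epsilon\mathbf 1_\infty\leq0$, the second representation gives
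\[
\log|y|_w\leq n(-\phi^-+\epsilon g)+\psi+O_\epsilon(1)\mathbf 1_\infty,
\]
by the ultrametric inequality or by summing a geometric series. Everywhere else we have $\phi^-\leq\epsilon g+\epsilon\mathbf 1_\infty$, and we use~(\ref{earlyBound}). In both cases
\[
\log|y|_w\leq n\big((1-\gamma)\phi^+-\phi^-+2\epsilon g+\epsilon\mathbf 1_\infty\big)+\psi+O_\epsilon(\log n)\mathbf 1_\infty.
\]
By~(\ref{epsChoice}) the right hand side has negative integral for large $n$. By (i), $y=0$.\qed

\subsection{Proof of Theorem \ref{equalityTheo}}
Let $t\geq0$, and let $W(\omega)\subseteq V$ be a measurable family such that every $v\in W(\omega)$ has an edge in $E(\omega_1)$ leading into $W(\sigma\omega)$. Call an $\omega$-path \emph{allowed} if its vertex at each time $k$ lies in $W(\sigma^k\omega)$. Let $K^W_v(\omega)$ be the set of points coded by infinite allowed paths from $v$.

\smallskip\noindent
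\emph{Claim. If almost surely $\ubd K^W_v(\omega)>t$ for all $v\in W(\omega)$, then almost surely $\dim_HK_v(\omega)\geq t$ for all $v\in W(\omega)$.}
\smallskip

We use the stopping argument of Katznelson and Weiss~\cite{KW}. For $r\leq1/2$, the set $K^W_v(\omega)$ is covered by the sets $S_\be(\Delta)$ with $\be$ allowed and $c_{\min}r<c_\be\leq r$. These paths have length at most $C_0\log(1/r)$, where $C_0$ depends only on the ratios. A maximal subfamily of these sets with mutual distances at least $r$ has at least a constant multiple of $N_r(K^W_v(\omega))$ members. By the pigeonhole principle there are arbitrarily small dyadic $r$ for which at least $r^{-t}$ of the corresponding paths share their length and terminal vertex.

Fix $0<\epsilon<1/4$ and let $r(\omega,v)$ be the largest such $r\leq2^{-1/\epsilon}$. Choose $r_1>0$ so that the set
\[
B=\{\omega\mid r(\omega,v)<r_1\text{ for some }v\in W(\omega)\}
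\]
has measure less than $\epsilon$. We build a subset of $K_v(\omega)$ in stages. At each stage all paths have the same length $k$ and the same terminal vertex $w\in W(\sigma^k\omega)$. If $\sigma^k\omega\notin B$, we extend them by the family found above for $r=r(\sigma^k\omega,w)$. Otherwise we extend them by one fixed allowed edge.

Suppose that the first $m$ stages consist of $m_1$ of the first kind and $m_2$ of the second. Let $L_m$ be the sum of $\log(1/r)$ over those of the first kind. At stage $m$ there are at least $2^{tL_m}$ pieces, each with ratio at least $\rho_m=2^{-L_m-\lambda m}$. Distinct pieces of stage $m+1$ are at distance at least $r_1\rho_m$. Giving equal mass to the pieces of each stage, the mass distribution principle yields
\[
\dim_HK_v(\omega)\geq\liminf_{m\to\infty}\frac{tL_m}{L_m+\lambda m}.
\]
Clearly $m_1\leq\epsilon L_m$. The paths of stage $m$ have length at most $m_2+C_0L_m$, so Birkhoff's theorem gives $m_2\leq2\epsilon(m_2+C_0L_m)$ for large $m$. Thus $m\leq(1+4C_0)\epsilon L_m$, and the claim follows on letting $\epsilon\to0$.

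Now take $W(\omega)=\{v\mid\dim_PK_v(\omega)>t\}$. This family is $\mu$-measurable, because $\omega\mapsto K_v(\omega)$ is continuous and, on the space of compact sets, $\dim_H$ and $\dim_P$ are measurable for the $\sigma$-algebra generated by the analytic sets~\cite{MM}. It has the required edges by~(\ref{invariance}). The set $K_v(\omega)\setminus K^W_v(\omega)$ is covered by countably many sets of packing dimension at most $t$. So $\ubd K^W_v(\omega)\geq\dim_PK^W_v(\omega)>t$ for $v\in W(\omega)$. The claim, for all rational $t$, gives $\dim_HK_v(\omega)=\dim_PK_v(\omega)$.

Finally, the events $\{\ubd K_v(\omega)>t\}$ form a hereditary family. If $\mathbf\Gamma$ is $\mu$-connected, $\ubd K_v(\omega)$ is therefore almost surely a constant independent of $v$. The claim with $W\equiv V$ shows that $\dim_HK_v(\omega)$ equals this constant.\qed

\subsection{Proof of Lemma \ref{pairLemma}}
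Let $Y,W$ be independent finitely supported real random variables with $|Y|\leq2$, and let $u$ be independent of them and uniform on $[0,1)$. We first show that
\begin{equation}\label{oneCut}
H\big(\lfloor Y-u\rfloor\mid Y+W,u\big)=O(\E|Y|+\E|W|).
\end{equation}
Fix $u$ and put $\delta=\operatorname{dist}(u,\Z)$, $p=\Prob(|Y|\geq\delta/4)$ and $q=\Prob(|W|\geq\delta/4)$. The label $\lfloor Y-u\rfloor$ takes at most five values, and equals $\lfloor-u\rfloor$ if $|Y|<\delta$. The event $\{|Y+W|\geq\delta/2\}$ is determined by $Y+W$ and has probability at most $p+q$. Off this event, the label can differ from $\lfloor-u\rfloor$ only if $|Y|\geq\delta$ and $|W|\geq\delta/2$, which has probability at most $pq$. Since $x\log(1/x)=O(\sqrt x)$, the conditional entropy is at most
\[
(p+q)\log5+O(\sqrt{pq})=O(p+q).
\]
As $\delta$ is uniform on $[0,1/2]$, averaging over $u$ gives~(\ref{oneCut}).

For $\ell>a$ translate the dyadic grid of side $2^{-\ell}$ by a uniform random vector, independently for different $\ell$. Leave the grid of side $2^{-a}$ in place. All entropies below are conditioned on the grids. Let $R_\ell(x)$ be the intersection of the cubes of levels $a,\dots,\ell$ that contain $x$. Let $\mathbf X$ be the tuple of the $k$ copies of $X$, and apply $R_\ell$ to it entrywise. For large $\ell$ the tuple $R_\ell(\mathbf X)$ determines $\mathbf X$, so
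\[
k\big(H(X)-H(\mathcal D_aX)\big)=H(\mathbf X\mid R_a(\mathbf X))\leq H(\Sigma)+\sum_{\ell\geq a}H\big(R_{\ell+1}(\mathbf X)\mid R_\ell(\mathbf X),\Sigma\big).
\]
Given $R_\ell(\mathbf X)$ and the grids up to level $\ell$, the copies are independent and each lies in a cube of side $2^{-\ell}$. Centre them at their conditional means and multiply by $2^{\ell+1}$. Apply~(\ref{oneCut}) with $Y$ one coordinate of one copy, and $W$ the same coordinate of the sum of the others. Adding these $kd$ estimates, the $\ell$th term above is
\[
O_{k,d}\big(2^\ell\,\E\|X-X'\|_\infty\big),
\]
where $X'$ is a conditionally independent copy of $X$ given $R_\ell(X)$ and the grids. The pair $(X,X')$ is exchangeable and $\|X-X'\|_\infty\leq2^{-\ell}$. Hence $2^\ell\E\|X-X'\|_\infty\leq\sum_{j\geq\ell}2^{\ell-j}m(X,j)$, and summing over $\ell\geq a$ completes the proof.\qed

\subsection{Proof of Theorem \ref{markovTheo}}
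The set $F(\bb)$ is the attractor of a system with one vertex driven by an ergodic measure, and ergodicity makes such a system $\mu$-connected. By Theorem~\ref{equalityTheo}, $\dim_HF(\bb)=\dim_BF(\bb)$ is almost surely a constant $\beta$. We assume that $\beta<t$ and show that $\beta=d$. From now on we condition on the chain starting at $q_0$. Bounded convergence gives
\begin{equation}\label{meanCover}
\E\log N_{2^{-T}}(F(\bb))=\beta T+o(T).
\end{equation}

\subsubsection{Pairs at fine scales}
Let $N(n)$ be the first $N$ with $a_N\geq n$, and put $Y_n=X_{N(n)}$. Then $N(n)=O(n)$, and $\E H_\bb(Y_n)\geq tn-o(n)$ by Fatou's lemma. Choose $\delta>0$ with $(1+\delta)\beta<t$. A translate of the support of $Y_n$ lies in $F(\bb)$, so~(\ref{meanCover}) gives
\[
\E H_\bb(\mathcal D_{\lceil(1+\delta)n\rceil}Y_n)\leq(1+\delta)\beta n+o(n).
\]
Given $\bb$, a sum of $k$ copies of $Y_n$ takes at most $\prod_{j\leq N(n)}(k+1)^{|D_{b_j}|}$ values, and so has entropy $O(n\log(k+1))$. Write $m_n(\ell)=\E\,m_\bb(Y_n,\ell)$. Applying Lemma~\ref{pairLemma} with a large fixed $k$, we find $c>0$ such that
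\begin{equation}\label{bandMass}
\sum_{\ell\geq(1+\delta)n}m_n(\ell)\geq cn\quad\text{for all large }n.
\end{equation}
For fixed $n$ there are finitely many conditional laws of $Y_n$, so $m_n(\ell)=0$ for all $\ell$ larger than some $B_n$.

The system is spanning and the chain is irreducible. So for each state $q$ and all unit vectors $g,x$, some route from $q$ to $q_0$ has linear part $A$ with $\langle Ag,x\rangle\neq0$. By compactness there are $L$ and $c_0>0$ such that the route can always be chosen with length at most $L$ and
\begin{equation}\label{steering}
|\langle Ag,x\rangle|\geq c_0.
\end{equation}
Put $\lambda_0=\max_b(-\log\|A_b\|)$ and fix an integer $K\geq(L+2)\lambda_0$.

For large $n$, one residue class modulo $n+K$ contributes at least $c/2$ to~(\ref{bandMass}). Take such a class in $[(1+\delta)n,B_n]$ for each of finitely many values of $n$, where each value $n'$ is so much larger than the preceding value $n$ that $\delta n'>B_n+K$. List all the chosen $\ell$ in decreasing order, each with its $n$. In this way, for any $Q>0$, we obtain a finite list $(\ell_i,n_i)$ with
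\begin{equation}\label{theList}
\ell_i-\ell_{i+1}\geq n_i+K\qquad\text{and}\qquad\sum_im_{n_i}(\ell_i)\geq Q.
\end{equation}

\subsubsection{Moving the pairs to a given scale}
Fix an integer $T\geq\ell_1$. Let $r_i$ be the first $N$ with $a_N\geq T-\ell_i$. Let $N_i$ be $r_i$ plus a delay, the delays being uniform on $\{0,\dots,L\}$ and independent of each other and of everything else. Let $N_i'$ be the first $N$ with $a_N\geq a_{N_i}+n_i$. Then
\[
a_{N_i'}<T-\ell_i+n_i+(L+2)\lambda_0\leq T-\ell_{i+1},
\]
so $N_i'<r_{i+1}$ and the blocks $(N_i,N_i']$ are disjoint.

Write the contribution of the $i$th block to $X_\infty$ as $A^{(N_i)}V_i$. Given $\bb$ and the delays, the $V_i$ are independent, and the law of $V_i$ depends only on the transitions in its block. Independently for each $i$, complete $V_i$ to an exchangeable pair $(V_i,V_i')$ that attains $m(\cdot,\ell_i)$ for this law, using one fixed maximiser for each law. Put
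\[
g_i=\tfrac12A^{(N_i)}(V_i-V_i'),\qquad c_1=2^{-\lambda_0-2}c_0.
\]
For a unit vector $x$, call $i$ an \emph{$x$-success} if $|g_i|\leq\sqrt d\,2^{-T}$ and $|\langle g_i,x\rangle|\geq c_12^{-T}$.

Condition on the transitions up to time $r_i$ and on the earlier delays and pairs. Let $O$ be the orthogonal part of $A^{(r_i)}$. For each route of length at most $L$ from the current state to $q_0$, consider the event that the chain follows this route and the delay equals its length. These events are disjoint, and each has probability at least a constant $c_2>0$ depending only on the system. By the strong Markov property, $V_i-V_i'$ has the same law on each of them, and
\[
2^{-\ell_i-1}<\|V_i-V_i'\|_\infty\leq2^{-\ell_i}
\]
holds with probability $m_{n_i}(\ell_i)$. For each value of $V_i-V_i'$ in this range, (\ref{steering}) applied to its direction and to $O^{-1}x$ gives a route that makes $i$ an $x$-success. So the conditional probability of an $x$-success is at least $c_2m_{n_i}(\ell_i)$.

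By successive conditioning and~(\ref{theList}), the number $S_x$ of $x$-successes satisfies $\E2^{-S_x}\leq\exp(-c_2Q/2)$. Let $\mathcal X$ be a finite $c_1/(2\sqrt d)$-net of the unit sphere. Given $\epsilon>0$ and $k\in\N$, we can choose $Q$, independently of $T$, so that with probability at least $1-\epsilon$ we have $S_x\geq4^k$ for all $x\in\mathcal X$. On this event let $\mathcal I$ be the union, over $x\in\mathcal X$, of the first $4^k$ $x$-successes.

The event and the set $\mathcal I$ are determined by $\bb$, the delays and the unordered pairs $\{V_i,V_i'\}$. Given these data, the $V_i$ are independent and uniform on their pairs. Hence $X_\infty$ is the sum of $2^{k-T}W$ and an independent random vector, where
\begin{equation}\label{signSum}
W=2^{T-k}\sum_{i\in\mathcal I}\pm g_i
\end{equation}
has independent fair signs. The summands of $W$ have norm at most $\sqrt d\,2^{-k}$, and the eigenvalues of its covariance matrix lie in $[c_1^2/4,\,d|\mathcal X|]$.

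\subsubsection{Full dimension}
Let $U$ and $B$ be uniform on $[0,1)^d$ and $\{0,1\}^d$ respectively, independent of each other and of $X$. Writing $I$ for mutual information and $\mathsf h$ for differential entropy, put
\[
J(X,r)=I\big(B;X+r(U+B)\big)=\mathsf h(X+2rU)-\mathsf h(X+rU)\in[0,d].
\]
This quantity is unchanged when $X$ and $r$ are multiplied by the same positive number. It does not increase when an independent vector is added to $X$, and it is convex in the law of $X$.

Given $\epsilon>0$, choose $j_0$ so that $J(G,2^{-j_0})\leq\epsilon/2$ for the Gaussian $G$ with covariance $(c_1^2/4)\mathrm{Id}$. The same bound then holds for every Gaussian with larger covariance. If $k$ is large enough, every sum~(\ref{signSum}) with the stated bounds satisfies $J(W,2^{-j_0})\leq\epsilon$. Otherwise, by the central limit theorem, a sequence of counterexamples with $k\to\infty$ would have a subsequence converging in law to such a Gaussian. After adding $2^{-j_0}U$ the convergence holds in total variation, so the values of $J$ converge, a contradiction.

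Fix such a $k$, and then $Q$ and the list~(\ref{theList}). By the above properties of $J$,
\[
\E J_\bb(X_\infty,2^{k-j_0-T})\leq(d+1)\epsilon\quad\text{for all }T\geq\ell_1.
\]
On the other hand, $\mathsf h_\bb(X_\infty+U)\geq0$, and differential entropy is at most the logarithm of the volume of the support. Therefore
\begin{align*}
\sum_{j=1}^TJ_\bb(X_\infty,2^{-j})&=\mathsf h_\bb(X_\infty+U)-\mathsf h_\bb(X_\infty+2^{-T}U)\\
&\geq dT-\log N_{2^{-T}}(F(\bb))-O(1).
\end{align*}
Taking expectations and using~(\ref{meanCover}) gives $d-\beta\leq(d+1)\epsilon$. Hence $\beta=d$.\qed

\subsection{Proof of Theorem \ref{mainTheo}}
The set $K_v(\omega)$ is covered by the sets $S_\be(\Delta)$ with $\be$ an $\omega$-path from $v$ and $c_{\min}r<c_\be\leq r$. There are at most $M_v(\omega,c_{\min}r)$ distinct such sets, so $\ubd K_v(\omega)\leq\min\{d,s_v(\omega)\}$. It remains to bound the Hausdorff dimension from below.

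\subsubsection{Reductions}
Fix $v$. If $d\geq2$ we first simplify the linear parts, without changing $K_v$ or $s_v$.

Suppose that $d=2$. Identify $\R^2$ with $\C$, let $T_1$ be the identity and let $T_{-1}$ be complex conjugation. For $e\in E$ and $a=\pm1$ put $a'=a\det O_e$, and draw an edge from $(\iota(e),a)$ to $(\tau(e),a')$ with the orientation preserving map $T_aS_eT_{a'}$. Keep the vertices accessible from $(v,1)$, and let $(v,1)$ play the role of $v$. The new system is stochastically strongly connected, since a closed path traversed twice preserves orientation. Its rotation group contains a non-real rotation and so is irreducible. Indeed, otherwise $\cO_v$ would be contained in $\{\pm\mathrm{Id},\pm R\}$ for some reflection $R$, and would be reducible.

Suppose that $d\geq3$. Let $g_w$ be the orthogonal part of some path from $v$ to $w$, with $g_v=\mathrm{Id}$, and replace $S_e$ by $g_{\iota(e)}S_eg_{\tau(e)}^{-1}$. This changes neither $\cO_v$ nor the equivalence of paths. If $f$ is the orthogonal part of a path from $\tau(e)$ to $v$, the new orthogonal part of $e$ is $(g_{\iota(e)}O_ef)(g_{\tau(e)}f)^{-1}\in\cO_v$.

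Finitely generated virtually abelian groups have polynomial growth. So in all cases the paths of length $n$ now have only polynomially many linear parts. Moreover, either there are no exact overlaps, or
\begin{equation}\label{scalarForm}
A_e=z_eR_e,\quad\text{with $z_e$ a scalar and all $R_e$ in one finite group.}
\end{equation}
Here the scalars are real, unless $d=2$, when we use one complex coordinate and $R_e=1$.

Let $C$ be a component and $0\leq t<s_C$. By Lemmas~\ref{zeroOne} and~\ref{growthLemma} it suffices to find $u\in C$ such that $\dim_HK_u(\omega)\geq\min\{d,t\}$ with positive probability. From now on all paths lie within $C$.

Take $p$ and $h$ from Lemma~\ref{straightLemma}, and choose $0<\gamma<1/2$ with $h-2\gamma\log|E|>t\chi(p)$. If~(\ref{scalarForm}) holds, let $\Xi$ consist of the coordinates of the vectors $\pm Rt_e$, with $R$ in the finite group, and take $\epsilon$ from Lemma~\ref{arithLemma}. Otherwise put $\epsilon=1$. Choose $0<\eta<1/16$ so small that, with $h'=h-\eta-2\gamma\log|E|$,
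\begin{equation}\label{etaChoice}
4(\eta+2\sqrt\eta)\leq\epsilon\qquad\text{and}\qquad(1-2\sqrt\eta)h'>t\big(\chi(p)+3\eta\lambda\big).
\end{equation}

\subsubsection{Regular families}
A path may be forced to leave $C$, so we keep track of the set
\[
\cA(\omega)=\{u\in C\mid\text{there is an infinite $\omega$-path from $u$ within }C\}.
\]
It is never empty, by K\"onig's lemma, because $P_C$ is finite. It is determined by $\omega_1$ and $\cA(\sigma\omega)$. A \emph{state} is a pair $(A,u)$ with $u\in A$ and $\mu(\cA=A)>0$.

Call a family of $\omega$-paths of length $n$ from $u$ \emph{regular} if
\begin{itemize}
\item it consists of at least $2^{h'n}$ $\eta$-straight paths with distinct maps,
\item these paths have the same linear part and the same last $\lceil\gamma n\rceil$ edges, and
\item their terminal vertex lies in $\cA(\sigma^n\omega)$.
\end{itemize}
We claim that for each state $(A,u)$, conditionally on $\cA(\omega)=A$, a regular family exists with probability tending to $1$ as $n\to\infty$.

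The events of Lemma~\ref{straightLemma}, for $u\in C$, form a hereditary family for the graphs restricted to $C$. By Lemma~\ref{zeroOne}, the event for $u$ holds almost surely on $\{u\in\cA(\omega)\}$. Use it with parameter $\eta/2$ and length $n+\lceil\gamma n\rceil$. Pass to a largest subfamily with a common linear part and the same last $2\lceil\gamma n\rceil$ edges, and then delete the last $\lceil\gamma n\rceil$ edges. For large $n$ the first two conditions hold. If the third fails, then some vertex outside $\cA(\sigma^n\omega)$ starts a $\sigma^n\omega$-path of length $\lceil\gamma n\rceil$ within $C$. By K\"onig's lemma and stationarity, the probability of this tends to $0$. This proves the claim.

Fix $n$ so large that the probability in the claim is at least $1-\eta$ for every state, and that Lemma~\ref{arithLemma} applies if~(\ref{scalarForm}) holds.

\subsubsection{A homogeneous subsystem}
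We define a chain on the states that reads $\omega$ from left to right. Suppose that $k$ letters have been read and that the state is $(\cA(\sigma^k\omega),u)$. Toss an independent coin.
\begin{itemize}
\item With probability $\eta$, read one letter. Choose uniformly an edge of that graph from $u$ into $\cA(\sigma^{k+1}\omega)$, and let $\cW$ consist of this edge.
\item Otherwise read $n$ letters. Let $\cW$ be a regular family of $\sigma^k\omega$-paths from $u$ if there is one, and call the step \emph{regular} in that case. If there is none, let $\cW$ consist of a single such path from $u$ into $\cA(\sigma^{k+n}\omega)$. Make these choices by a fixed rule depending only on $u$, the $n$ letters and $\cA(\sigma^{k+n}\omega)$.
\end{itemize}
The next state consists of the new value of $\cA$ and the terminal vertex of $\cW$. A transition $b$ records the two states, the coin, the letters read and the family $\cW_b=\cW$.

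Given $\omega_1,\dots,\omega_k$ and $\cA(\sigma^k\omega)=A$, the earlier values of $\cA$ are determined and $\sigma^k\omega$ has law $\mu(\,\cdot\mid\cA=A)$. So we have defined a Markov chain. Restrict it to a closed irreducible class. Let $A_b$ be the common linear part of the paths in $\cW_b$, and let $D_b=\{t_\be\mid\be\in\cW_b\}$. This is a homogeneous Markov system, and $\be\mapsto t_\be$ is a bijection from $\cW_b$ to $D_b$. If the chain starts at $(A,u)$, with $\omega$ conditioned on $\cA(\omega)=A$, then
\begin{equation}\label{inclusion}
F(\bb)\subseteq K_u(\omega).
\end{equation}

The system is spanning. For $d=1$ there is nothing to check. In case (b) we have $\cA\equiv V$, and every edge occurs as a one-letter step. So the class contains all states, and the closed routes at $(V,v)$ realise all closed paths at $v$.

\subsubsection{The entropy of the subsystem}
Consider the stationary chain. A step is irregular with probability at most $2\eta$. Call step $j$ \emph{good} if, for every $K\geq1$, at most $\sqrt\eta K$ of the steps $j,\dots,j+K-1$ are irregular. A good step is regular, and by the maximal ergodic theorem a step is good with probability at least $1-2\sqrt\eta$.

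Fix $\bb$ and $N$, and let $\be_i\in\cW_{b_i}$ be the path with translation $d_i$, so that $X_N=t_{\be_1\dots\be_N}$. We claim that if $j\leq N$ is good, then $\be_1,\dots,\be_{j-1}$ and $X_N$ determine $\be_j$. If there are no exact overlaps this is clear, because all the possible paths $\be_1\dots\be_N$ lie over one word and have the same endpoints and linear part.

Suppose instead that~(\ref{scalarForm}) holds. Any path $\mathbf f=\be_j\dots\be_N$ satisfies
\begin{equation}\label{envelope}
\|\kappa(\mathbf f|_k)-kp\|_1\leq\epsilon\max\{n,k\}.
\end{equation}
For $k\leq n$ this holds because step $j$ is regular. If the $k$th edge of $\mathbf f$ belongs to its $K$th step, with $K\geq2$, then the left hand side is at most $(\eta+2\sqrt\eta)Kn$, while $k\geq(K-1-\sqrt\eta K)n\geq Kn/4$. So~(\ref{envelope}) follows from~(\ref{etaChoice}).

Now let two choices of paths agree before step $j$ and give the same $X_N$. Their tails $\mathbf f=\be_j\dots\be_N$ and $\mathbf f'=\be_j'\dots\be_N'$ then satisfy $t_{\mathbf f}=t_{\mathbf f'}$. Writing $f_1,f_2,\dots$ for the edges of $\mathbf f$, we have
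\[
t_{\mathbf f}=\sum_{k\geq0}z^{\kappa(\mathbf f|_k)}R_{f_1}\cdots R_{f_k}t_{f_{k+1}},
\]
and similarly for $\mathbf f'$. By~(\ref{envelope}), each coordinate of the $k$th summand is a term of level $k$. The summands with $n-\lceil\gamma n\rceil\leq k<n$ are the same for $\mathbf f$ and $\mathbf f'$, because $\be_j$ and $\be_j'$ have the same linear part and the same last $\lceil\gamma n\rceil$ edges. So each coordinate of $t_{\be_j}-t_{\be_j'}$ is a sum of terms of levels at most $(1-\gamma)n$. Since $t_{\mathbf f}=t_{\mathbf f'}$, it is also a sum of terms of levels at least $n$. Lemma~\ref{arithLemma} gives $t_{\be_j}=t_{\be_j'}$, and hence $\be_j=\be_j'$. This proves the claim.

By the chain rule and the independence of the $\be_j$ given $\bb$,
\begin{align*}
H_\bb(X_N)&=\sum_{j\leq N}\big(\log|\cW_{b_j}|-H_\bb(\be_j\mid\be_1,\dots,\be_{j-1},X_N)\big)\\
&\geq h'n\,\#\{j\leq N\mid j\text{ is good}\}.
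\end{align*}
A regular step adds at most $n(\chi(p)+\eta\lambda)$ to $a_N$, and an irregular step at most $n\lambda$. By Birkhoff's theorem and~(\ref{etaChoice}), almost surely
\[
\liminf_{N\to\infty}\frac{H_\bb(X_N)}{a_N}\geq\frac{(1-2\sqrt\eta)h'}{\chi(p)+3\eta\lambda}>t.
\]
Theorem~\ref{markovTheo} gives $\dim_HF(\bb)\geq\min\{d,t\}$ almost surely. Every state $(A,u)$ of the class has positive stationary probability, so the same holds for the chain started there. By~(\ref{inclusion}), $\dim_HK_u(\omega)\geq\min\{d,t\}$ for almost every $\omega$ with $\cA(\omega)=A$, as required.\qed

\subsection{Proof of Corollaries \ref{noOverlapCor} and \ref{deterministicCor}}
If $V$ is a component and there are no exact overlaps, then every path is reduced and $Z^V_n(\theta_s,\omega)=\|\mathbf p^s(\omega_1)\cdots\mathbf p^s(\omega_n)\|_1$. So Corollary~\ref{noOverlapCor} follows from Theorem~\ref{mainTheo} and Lemma~\ref{growthLemma}.

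The first two assertions of Corollary~\ref{deterministicCor} are Theorem~\ref{mainTheo}(a) for a single graph. For the last, $F_B$ is the union of $F$ and the sets $S(B)$, where $S$ runs over the distinct compositions of the $S_i$, including the identity. This gives the lower bound. Let $s$ be the growth dimension. If $s\geq1$, then $\dim_BF=1$ and there is nothing more to prove. Otherwise $\dim_BF=s$, and we take $t>\max\{s,\ubd B\}$. Writing $c_S$ for the ratio of $S$, we have $\sum_Sc_S^t<\infty$. The sets $S(B)$ with $c_S<r$ lie within $O(r)$ of $F$, so
\[
N_r(F_B)\leq O(N_r(F))+\sum_{c_S\geq r}O\big((c_S/r)^t\big)=O(r^{-t}).
\]
Hence $\ubd F_B\leq t$, which gives the upper bound.\qed

\end{document}
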